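\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bg}{{\bf g}}
\newcommand{\m}{{\bf m}}
\newcommand{\Dv}{\operatorname{div}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}

\title[A short proof of energy conservation]
{A short proof of energy conservation for weak solutions of the
compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Yu's theorems on energy conservation for weak
solutions of the compressible Navier-Stokes equations, with degenerate
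viscosity and with constant viscosities. We test the equations with the
solution of a linear relaxation equation in time. This yields one inequality
for the kinetic energy between any two times, and reversing time yields the
other. The proof needs no commutator estimate and no separate argument at the
initial time. It allows vacuum when the viscosities are constant, covers
Shinbrot's whole range of exponents, and assumes neither the energy inequality
nor extra integrability of the initial velocity.
\end{abstract}

\maketitle

\section{Introduction}

We study the energy balance on $\Om=\mathbb{T}^N$, $N=2,3$, for the
compressible Navier-Stokes equations with constant viscosities,
\begin{equation}\label{CNS}
\begin{split}
&\rho_t+\Dv(\rho\bu)=0,\\
&(\rho\bu)_t+\Dv(\rho\bu\otimes\bu)+\nabla\rho^\gamma
 -2\mu\Delta\bu-\lambda\nabla\Dv\bu=0,
\end{split}
\end{equation}
and with degenerate viscosity,
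\begin{equation}\label{DNS}
\begin{split}
&\rho_t+\Dv(\rho\bu)=0,\\
&(\rho\bu)_t+\Dv(\rho\bu\otimes\bu)+\nabla\rho^\gamma-\Dv(\rho\DD\bu)=0.
\end{split}
\end{equation}
Both systems are supplemented by the data
\begin{equation}\label{data}
\rho|_{t=0}=\rho_0,\qquad \rho\bu|_{t=0}=\rho_0\bu_0 .
\end{equation}
Here $\rho$ is the density, $\bu$ the velocity, and $\DD\bu$ the symmetric
part of $\nabla\bu$. The constants satisfy $\gamma>1$, $\mu>0$ and
$2\mu+N\lambda\ge0$. We write $\m=\rho\bu$ for the momentum.

\vskip0.3cm

Global weak solutions were constructed in \cite{Lions2,FNP} for \eqref{CNS}
with $\gamma>N/2$, and in \cite{VY} for \eqref{DNS}. For a smooth solution,
the energy lost equals the viscous dissipation. For a weak solution, this is
known under additional hypotheses. In the incompressible case, J.-L. Lions
\cite{JLL} proved it for $\bu\in L^4(0,T;L^4(\Om))$, and Shinbrot
\cite{Shinbrot} proved it when
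\begin{equation}\label{velocity}
\bu\in L^p(0,T;L^q(\Om))\quad\text{for some $p,q\le\infty$ with }\
\frac1p+\frac1q\le\frac12,\quad q\ge4 .
\end{equation}

Yu \cite{Yu} obtained the first such theorems for \eqref{CNS} and
\eqref{DNS}. They concern bounded densities with
$\nabla\sqrt\rho\in L^\infty(0,T;L^2(\Om))$, in the range
$\frac1p+\frac1q\le\frac5{12}$, $q\ge6$. His proof has two parts. Space-time
mollification and a commutator lemma give the energy balance in
$\mathcal D'(0,T)$. The strong continuity of $\sqrt\rho\,\bu$ at $t=0$ is then
derived from the energy inequality and an extra condition on $\bu_0$.

Chen-Liang-Wang-Xu \cite{CLWX} carried this approach over to bounded domains.
Nguyen-Nguyen-Tang \cite{NNT} reached the class $L^4(0,T;L^4(\Om))$ in the
absence of vacuum, using mollification in space and commutators of
Constantin-E-Titi type. Ye-Wang-Wei \cite{YWW} reached it with vacuum when
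$\nabla\sqrt\rho\in L^4(0,T;L^4(\Om))$; see also \cite{ADSW} on vacuum. The
closest result to ours is that of Chen-Zhang-Zhang-Zheng \cite{CZZZ}. By a
weak form of the commutator estimate in time, they cover \eqref{velocity} with
$q<\infty$, also on bounded domains, assuming
$\nabla\sqrt\rho\in L^\infty(0,T;L^{3/2}(\Om))$ and a condition on $\bu_0$.
All of these proofs mollify the equations and estimate the resulting
commutators.

\vskip0.3cm

Our purpose is to prove Yu's theorems without commutators and without a second
part. We test the momentum equation with a smooth field $\bw$ and the
continuity equation with $|\bw|^2/2$. After subtraction, the only term with a
time derivative is $\rho(\bu-\bw)\cdot\bw_t$. If $\bw$ solves
$\eps\bw_t=\bu-\bw$, this term is nonnegative and can be dropped. We may
start $\bw$ at any time and from any value, so we get an inequality for the
kinetic energy between \emph{any} two times. The argument treats the stress as
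a given $L^2$ field. It can therefore be run backward in time, which gives the
opposite inequality.

The ingredients are classical. The way of testing is that of the relative
energy method \cite{Germain,FJN}. The exponential regularization in time, and
the use of its sign, are familiar in parabolic problems from the work of Landes
\cite{Landes}. The dual formula for $|\m|^2/2\rho$ is the one used by
Benamou-Brenier \cite{BB}, and the interpolation \eqref{interp} is Shinbrot's.
Proving a chain rule through two opposite inequalities is in the spirit of
Alt-Luckhaus \cite{AL}. We have not seen these ideas combined for the present
problem.

\begin{Definition}\label{def}
We call $(\rho,\bu)$ a weak solution of \eqref{CNS} or \eqref{DNS} with data
\eqref{data} if the equations hold in $\mathcal D'((0,T)\times\Om)$, the data
are attained in $\mathcal D'(\Om)$, and
\begin{itemize}
\item $0\le\rho\in L^\infty(0,T;L^\gamma(\Om))$ and
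$\sqrt\rho\,\bu\in L^\infty(0,T;L^2(\Om))$;
\item for \eqref{CNS}, $\nabla\bu\in L^2(0,T;L^2(\Om))$;
\item for \eqref{DNS}, $\sqrt\rho\,\nabla\bu\in L^2(0,T;L^2(\Om))$ and
$\nabla\sqrt\rho\in L^\infty(0,T;L^2(\Om))$.
\end{itemize}
\end{Definition}

The weak solutions of both theorems in \cite{Yu} have these properties. When
$\rho\le\bar\rho$, both $\rho$ and $\m$ lie in $L^\infty(0,T;L^2(\Om))$, and
the equations make them weakly continuous from $[0,T]$ to $L^2(\Om)$ after a
change on a null set of times. We always use these representatives. Thus
$0\le\rho(t)\le\bar\rho$ for every $t$, and \eqref{data} gives the values at
$t=0$. The kinetic and total energies are defined for every $t\in[0,T]$ by
\[
K(t)=\int_\Om\frac{|\m(t)|^2}{2\rho(t)}\,dx,\qquad
E(t)=K(t)+\int_\Om\frac{\rho(t)^\gamma}{\gamma-1}\,dx,
\]
where $0/0=0$ and $a/0=\infty$ for $a>0$. We shall see that $K(t)$ is always
finite. Hence $K(t)=\int_\Om\frac12\rho|\bu|^2\,dx$ at every time, with
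$\bu(t)=\m(t)/\rho(t)$ off the vacuum, and
\[
E(0)=\int_\Om\Big(\frac12\rho_0|\bu_0|^2
 +\frac{\rho_0^\gamma}{\gamma-1}\Big)\,dx .
\]

\begin{Theorem}\label{thm1}
Suppose that a weak solution $(\rho,\bu)$ of \eqref{DNS}, \eqref{data}
satisfies \eqref{velocity} and
\begin{equation}\label{density1}
0<\underline\rho\le\rho(t,x)\le\bar\rho<\infty .
\end{equation}
Then, for every $t\in[0,T]$,
\[
E(t)+\int_0^t\!\!\int_\Om\rho|\DD\bu|^2\,dx\,d\tau=E(0).
\]
\end{Theorem}

For constant viscosities, the density may vanish.

\begin{Theorem}\label{thm2}
Suppose that a weak solution $(\rho,\bu)$ of \eqref{CNS}, \eqref{data}
satisfies \eqref{velocity} and
\begin{equation}\label{density2}
0\le\rho(t,x)\le\bar\rho<\infty,\qquad
\nabla\sqrt\rho\in L^\infty(0,T;L^2(\Om)).
\end{equation}
Then, for every $t\in[0,T]$,
\[
E(t)+\int_0^t\!\!\int_\Om
\big(2\mu|\nabla\bu|^2+\lambda|\Dv\bu|^2\big)\,dx\,d\tau=E(0).
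\]
\end{Theorem}

\begin{Remark}
These statements contain Theorems 1.1 and 1.2 of \cite{Yu}, where the upper
limit $T$ in the dissipation integral is to be read as $t$. Indeed,
\eqref{velocity} is weaker than the velocity condition there, and the
conditions $\sqrt{\rho_0}\,\bu_0\in L^4(\Om)$ and $\bu_0\in L^k(\Om)$ have
been removed. The endpoint $(p,q)=(2,\infty)$, left open in \cite{CZZZ}, is
included.
\end{Remark}

\begin{Remark}
The bound on $\nabla\sqrt\rho$ serves only to apply the chain rule to
$\rho^\gamma$. If one is willing to quote the DiPerna-Lions lemma, it can be
deleted from \eqref{density2}; see Remark \ref{rem:nograd}.
\end{Remark}

\section{Proof of main results}

We prove Theorem \ref{thm1} in Subsection 2.1. The lemmas there allow vacuum
and an arbitrary stress, so that they also give Theorem \ref{thm2} in
Subsection 2.2. We abbreviate $L^p(s,t;L^q(\Om))$ to $L^pL^q$ when the time
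interval is clear, and similarly for $L^2H^1$. Our conventions are
$(a\otimes b)_{ij}=a_ib_j$, $(\nabla\bw)_{ij}=\partial_jw_i$ and
$(\Dv A)_i=\sum_j\partial_jA_{ij}$.

\subsection{Proof of Theorem \ref{thm1}}

We begin with the dual formula for the kinetic energy. For a vector field
$\bv\in L^2(\Om)$, put
\[
L(t,\bv)=\int_\Om\Big(\m(t)\cdot\bv-\frac12\rho(t)|\bv|^2\Big)\,dx .
\]

\begin{Lemma}\label{dual}
If $0\le\rho(t)\le\bar\rho$ and $\m(t)\in L^2(\Om)$, then
$K(t)=\sup_{\bv\in C^\infty(\Om)}L(t,\bv)$.
\end{Lemma}

\begin{proof}
Completing the square gives $L(t,\bv)\le K(t)$. Since $L(t,\cdot)$ is
continuous on $L^2(\Om)$, the supremum may be taken over $L^2(\Om)$. For
$\bv=\m(t)/(\rho(t)+\delta)$ with $\delta>0$, we have
\[
L(t,\bv)\ge\int_\Om\frac{|\m(t)|^2}{2(\rho(t)+\delta)}\,dx,
\]
and the right-hand side increases to $K(t)$ as $\delta\downarrow0$.
\end{proof}

The next lemma is the main step.

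\begin{Lemma}\label{kinetic}
Let $0\le\rho\le\bar\rho$, $\sqrt\rho\,\bu\in L^\infty L^2$ and
$\bu\in L^2H^1$, and assume \eqref{velocity}. Suppose that $\m=\rho\bu$
satisfies
\begin{equation}\label{general}
\rho_t+\Dv\m=0,\qquad \m_t+\Dv(\bu\otimes\m)=\Dv\Sigma
\end{equation}
in $\mathcal D'((0,T)\times\Om)$, for some matrix field $\Sigma\in L^2L^2$.
Then $K$ is finite on $[0,T]$, and for all $0\le s<t\le T$,
\begin{equation}\label{kin}
K(t)=K(s)-\int_s^t\!\!\int_\Om\Sigma:\nabla\bu\,dx\,d\tau .
\end{equation}
\end{Lemma}

\begin{proof}
Decreasing $p$, we may assume $\frac1p+\frac1q=\frac12$, so that
$2\le p\le4\le q$. Since $\rho$ is bounded, $\m\in L^\infty L^2\cap L^pL^q$.
H\"older's inequality
$\|\m\|_{L^p(\Om)}\le\|\m\|_{L^2(\Om)}^{1-p/q}\|\m\|_{L^q(\Om)}^{p/q}$
then gives
\begin{equation}\label{interp}
\m\in L^qL^p .
\end{equation}

Fix $s<t$ and let $\bw\in C^\infty([s,t]\times\Om)$. As $\rho$ and $\m$ are
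weakly continuous in time, we can test \eqref{general} on $[s,t]\times\Om$
with $|\bw|^2/2$ and $\bw$, respectively:
\begin{align*}
\Big[\int_\Om\frac12\rho|\bw|^2\,dx\Big]_s^t
&=\int_s^t\!\!\int_\Om\big(\rho\bw\cdot\bw_t
  +(\bw\otimes\m):\nabla\bw\big)\,dx\,d\tau,\\
\Big[\int_\Om\m\cdot\bw\,dx\Big]_s^t
&=\int_s^t\!\!\int_\Om\big(\rho\bu\cdot\bw_t
  +(\bu\otimes\m-\Sigma):\nabla\bw\big)\,dx\,d\tau .
\end{align*}
Subtracting, and using $K(t)\ge L(t,\bw(t))$, we find
\begin{equation}\label{tested}
\begin{split}
K(t)\ge L(s,\bw(s))&+\int_s^t\!\!\int_\Om\rho(\bu-\bw)\cdot\bw_t\,dx\,d\tau\\
&+\int_s^t\!\!\int_\Om\big((\bu-\bw)\otimes\m-\Sigma\big):\nabla\bw\,dx\,d\tau .
\end{split}
\end{equation}

\emph{Choice of the test function.} Fix $\bv\in C^\infty(\Om)$. For
$\eps>0$, choose $\bg^\eps\in C^\infty([s,t]\times\Om)$ with
\[
\|\bg^\eps-\bu\|_{L^2H^1}\le\eps,\qquad
\|\bg^\eps\|_{L^pL^q}\le\|\bu\|_{L^pL^q}.
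\]
For instance, extend $\bu$ by zero outside $(s,t)$ and mollify it at a small
enough scale. Let $\bw^\eps$ be the smooth solution of
\[
\eps\bw^\eps_t=\bg^\eps-\bw^\eps,\qquad \bw^\eps(s)=\bv .
\]
Explicitly,
\[
\bw^\eps(\tau)=e^{-(\tau-s)/\eps}\bv+M_\eps\bg^\eps(\tau),\qquad
M_\eps\bg(\tau)=\frac1\eps\int_s^\tau e^{-(\tau-\sigma)/\eps}\bg(\sigma)\,d\sigma .
\]
The operator $M_\eps$ is convolution in time with an approximate identity. It
therefore has norm at most one on $L^pL^q$ and on $L^2H^1$, and
$M_\eps\bu\to\bu$ in $L^2H^1$. Consequently, as $\eps\to0$,
\begin{equation}\label{conv}
\bw^\eps\to\bu\ \text{ in }L^2H^1,\qquad
\bw^\eps\ \text{ is bounded in }L^pL^q .
\end{equation}

\emph{Passage to the limit.} Take $\bw=\bw^\eps$ in \eqref{tested}. The
inequality $a\cdot b\ge-\frac14|a-b|^2$ gives
\[
\rho(\bu-\bw^\eps)\cdot\bw^\eps_t
=\frac\rho\eps(\bu-\bw^\eps)\cdot(\bg^\eps-\bw^\eps)
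\ge-\frac{\bar\rho}{4\eps}|\bu-\bg^\eps|^2,
\]
so the first integral in \eqref{tested} is at least $-\bar\rho\eps/4$.

By \eqref{interp} and \eqref{conv}, the product $(\bu-\bw^\eps)\otimes\m$ is
bounded in $L^2L^2$. It tends to zero in $L^1L^1$, because $\m\in L^2L^2$, and
hence weakly in $L^2L^2$. Since $\nabla\bw^\eps\to\nabla\bu$ strongly in
$L^2L^2$, the second integral in \eqref{tested} tends to
$-\int_s^t\!\int_\Om\Sigma:\nabla\bu$. We let $\eps\to0$ and then take the
supremum over $\bv$. By Lemma \ref{dual},
\begin{equation}\label{half}
K(t)\ge K(s)-\int_s^t\!\!\int_\Om\Sigma:\nabla\bu\,dx\,d\tau .
\end{equation}

\emph{Reversal of time.} The triple
$\big(\rho(T-\tau),-\bu(T-\tau),\Sigma(T-\tau)\big)$ also satisfies the
hypotheses of the lemma, and its kinetic energy is $K(T-\tau)$. For this
triple, \eqref{half} on $[T-t,T-s]$ reads
\[
K(s)\ge K(t)+\int_s^t\!\!\int_\Om\Sigma:\nabla\bu\,dx\,d\tau .
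\]
The two inequalities give \eqref{kin}. Finally, $K$ is finite at almost every
time, and so at every time by \eqref{kin}.
\end{proof}

The internal energy requires only the chain rule for Sobolev functions.

\begin{Lemma}\label{internal}
Let $0\le\rho\le\bar\rho$, $\nabla\sqrt\rho\in L^\infty L^2$,
$\bu\in L^2H^1$ and $\rho_t+\Dv(\rho\bu)=0$. Then, for every $t\in[0,T]$,
\begin{equation}\label{int}
\Big[\int_\Om\frac{\rho^\gamma}{\gamma-1}\,dx\Big]_0^t
=-\int_0^t\!\!\int_\Om\rho^\gamma\Dv\bu\,dx\,d\tau .
\end{equation}
\end{Lemma}

\begin{proof}
We have $\nabla\rho=2\sqrt\rho\,\nabla\sqrt\rho\in L^\infty L^2$, and so
$\rho_t=-\bu\cdot\nabla\rho-\rho\Dv\bu\in L^1L^1$. Thus $\rho$ belongs to
$W^{1,1}((0,T)\times\Om)$ and to $C([0,T];L^1(\Om))$. Since
$z\mapsto z^\gamma$ is $C^1$ on $[0,\bar\rho]$, the same is true of
$\rho^\gamma$, and
\[
(\rho^\gamma)_t+\Dv(\rho^\gamma\bu)=-(\gamma-1)\rho^\gamma\Dv\bu .
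\]
Integration over $(0,t)\times\Om$ gives \eqref{int}.
\end{proof}

Now let $(\rho,\bu)$ be as in Theorem \ref{thm1}. The lower bound in
\eqref{density1} gives $\nabla\bu\in L^2L^2$, and \eqref{velocity} gives
$\bu\in L^2L^2$. The system \eqref{DNS} is \eqref{general} with
\[
\Sigma=\rho\DD\bu-\rho^\gamma I\in L^2L^2,\qquad
\Sigma:\nabla\bu=\rho|\DD\bu|^2-\rho^\gamma\Dv\bu .
\]
Add \eqref{kin}, with $s=0$, to \eqref{int}. The pressure terms cancel, and
Theorem \ref{thm1} follows. \qed

\subsection{Proof of Theorem \ref{thm2}}

Here $\bu\in L^2H^1$ by Definition \ref{def} and \eqref{velocity}. The system
\eqref{CNS} is \eqref{general} with
$\Sigma=2\mu\nabla\bu+(\lambda\Dv\bu-\rho^\gamma)I\in L^2L^2$, for which
\[
\Sigma:\nabla\bu=2\mu|\nabla\bu|^2+\lambda|\Dv\bu|^2-\rho^\gamma\Dv\bu .
\]
By \eqref{density2}, Lemmas \ref{kinetic} and \ref{internal} apply. Adding
\eqref{kin}, with $s=0$, to \eqref{int} proves Theorem \ref{thm2}. \qed

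\begin{Remark}\label{rem:nograd}
This remark is not used above. It shows that \eqref{int}, and hence Theorem
\ref{thm2}, holds without any assumption on $\nabla\sqrt\rho$. Let
$\eta_\delta$ be a standard mollifier in $x$. The DiPerna-Lions lemma
(\cite[Lemma II.1]{DL}, \cite[Lemma 2.3]{Lions1}) states that, for
$\rho\in L^2L^2$ and $\bu\in L^2H^1$,
\[
r_\delta=\Dv\big((\eta_\delta*\rho)\bu\big)-\eta_\delta*\Dv(\rho\bu)\to0
\quad\text{in }L^1L^1 .
\]
The function $\rho_\delta=\eta_\delta*\rho$ takes values in $[0,\bar\rho]$,
has a bounded gradient, and solves
$\partial_t\rho_\delta+\Dv(\rho_\delta\bu)=r_\delta$. The computation in
Lemma \ref{internal} gives \eqref{int} for $\rho_\delta$, with the additional
term $\frac\gamma{\gamma-1}\int_0^t\!\int_\Om\rho_\delta^{\gamma-1}r_\delta$,
which tends to zero. Since $\rho_\delta(\tau)\to\rho(\tau)$ in every
$L^r(\Om)$, $r<\infty$, for each $\tau\in[0,T]$, letting $\delta\to0$ gives
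\eqref{int}.
\end{Remark}

\end{document}
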